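\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{prop}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{Corollary}[Defn]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[Defn]{Remark}
\newtheorem{Example}[Defn]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lt}{\mathtt{L}}
\newcommand{\It}{\mathtt{I}}
\newcommand{\Qt}{\mathtt{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Mod}{\mbox{-}\mathsf{Mod}}

\title[An equivalence criterion for PROPs of Lawvere theories]{An equivalence criterion for the PROPs associated to Lawvere theories}
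\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a Lawvere theory $\C$ with a zero object, Kim attached a linear PROP and an adjunction between its modules and $\C$-modules, generalizing Powell's adjunction for free groups. We determine exactly when this adjunction is an equivalence. In polynomial degree at most $d$, where $d\geq2$, this happens if and only if $d!$ is invertible in the algebra of unary operations of the PROP and $\C$ satisfies a combinatorial condition (T), a pointed version of Taylor's condition in universal algebra. Over any ground ring, (T) is also necessary and sufficient for an equivalence between subcategories defined by the vanishing of Tate cohomology. We remove the structural hypothesis from Kim's theorems on polynomial degree, and we answer his question whether the PROP always comes from an operad: it does under (T), but not in general.
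\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero commutative ring $\kk$. By a $\C$-module we mean a functor from a category $\C$ to $\kk$-modules. In two well-known cases, polynomial $\C$-modules over a field of characteristic zero are governed by an operad. Polynomial functors on finitely generated projective modules are described by representations of wreath products \cite{Mac}. Analytic contravariant functors on free groups are equivalent to modules over the PROP of the Lie operad, by a theorem of Powell \cite[Theorem 9.19]{Pow}.

Kim \cite{Kim} placed both cases in one framework. For a Lawvere theory $\C$ with a zero object, he constructed a $\kk$-linear PROP $\Phi_\C$ and the \emph{eigenmonad adjunction}
\begin{equation}\label{adj}
\LL:\Phi_\C\Mod\ \rightleftarrows\ \C\Mod:\RR ,
\end{equation}
whose right adjoint takes primitive elements. His main theorems show that (\ref{adj}) respects polynomial degree under a hypothesis (ZM*). This hypothesis asks that $1\in\C$ be a monoid object and that every operation be a product of operations in a single variable. He deduced from Powell's theorem that (\ref{adj}) gives an equivalence with analytic modules, in characteristic zero, for a family of theories of groups. He also gave an example in characteristic two where it does not.

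The aim of this paper is to decide, for every such $\C$, every $\kk$ and every degree, whether (\ref{adj}) is an equivalence.

\subsection{Statement of the results}

Let $\C$ be a Lawvere theory with a zero object, and write $e$ for its constant. Let $\OO_\C$ be the operad underlying $\Phi_\C$, and put $A=\OO_\C(1)$. Explicitly, $A$ is the quotient of the monoid algebra $\kk[\C(1,1)]$ by the relations $f(x,x)=f(x,e)+f(e,x)$, for $f\in\C(2,1)$.

We first show that (ZM*) can be deleted from \cite[Theorems 1 and 2]{Kim}.

\begin{main}[see Theorem \ref{degree}]\label{main1}
The PROP $\Phi_\C$ has no nonzero morphism $n\to m$ with $n<m$. For every $d$, the adjunction (\ref{adj}) restricts to an adjunction between $d$-truncated $\Phi_\C$-modules and $\C$-modules of polynomial degree at most $d$.
\end{main}

Call a function $\phi:\C(1,1)\to\{0,1\}\subset\mathbb{Z}$ a \emph{selector} if $\phi(\id)=1$ and
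\[
\phi\big(f(x,x)\big)=\phi\big(f(x,e)\big)+\phi\big(f(e,x)\big)\quad\text{for all } f\in\C(2,1).
\]
We say that $\C$ satisfies \emph{(T)} if it has no selector. This condition does not involve $\kk$. It holds as soon as $\C$ has a unital binary operation, a Mal'cev term or a Taylor term, so it follows from (ZM*). Our main result is the following.

\begin{main}[see Theorem \ref{criterion} and Corollary \ref{analytic}]\label{main2}
For $d\geq2$, the following are equivalent.
\begin{enumerate}
\item The adjunction (\ref{adj}) is an equivalence between $d$-truncated $\Phi_\C$-modules and $\C$-modules of degree at most $d$.
\item The functor $\RR$ is exact on $\C$-modules of degree at most $d$.
\item Every $\C$-module of degree at most $d$ is generated by its primitive elements.
\item The theory $\C$ satisfies (T), and $d!$ is invertible in $A$.
\end{enumerate}
In particular, if $\mathbb{Q}\subset\kk$, then (\ref{adj}) is an equivalence between $\Phi_\C$-modules and analytic $\C$-modules if and only if $\C$ satisfies (T).
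\end{main}

Thus, over $\mathbb{Q}$, the equivalence in degree two already implies the equivalence in all degrees.

Part of the equivalence survives in every characteristic. Call a $\Phi_\C$-module $N$ \emph{tame} if the Tate cohomology of $N(n)$ vanishes in degrees $-2,-1,0$ for all $n$ and all Young subgroups of $\Sy_n$. Call an analytic $\C$-module $M$ tame if $\RR M$ is tame.

\begin{main}[see Theorem \ref{tame}]\label{main3}
Over any nonzero ring $\kk$, the adjunction (\ref{adj}) restricts to an equivalence between tame $\Phi_\C$-modules and tame analytic $\C$-modules if and only if $\C$ satisfies (T).
\end{main}

There is a canonical map $\mathcal{E}_\C:\mu\OO_\C\to\Phi_\C$, where $\mu\OO_\C$ is the PROP associated to the operad $\OO_\C$. Kim proved that it is an isomorphism over a field and in his examples, and left the general case open \cite[Section 1.1]{Kim}.

\begin{main}[see Theorems \ref{operadic} and \ref{rings}]\label{main4}
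If $\C$ satisfies (T), then $\mathcal{E}_\C$ is an isomorphism over every ring. For a fixed ring $\kk$, the map $\mathcal{E}_\C$ is an isomorphism for all $\C$ if and only if $p\kk=p^2\kk$ for every prime $p$. Over $\mathbb{Z}$, there is a theory with finite morphism sets for which it is neither injective nor surjective.
\end{main}

So in Theorems \ref{main2} and \ref{main3}, whenever the equivalence holds, it is an equivalence with modules over $\mu\OO_\C$. The table lists some cases. The operads in its first three rows were computed in \cite{Kim}.

\begin{center}
\begin{tabular}{c|c|c}
\hline
theory & the operad $\OO_\C$ & equivalence in degree $\leq d$ ($d\geq2$)\\
\hline
monoids, groups & $\mathfrak{Lie}$ & iff $d!\in\kk^\times$\\
nilpotent groups of class $\leq c$ & $\mathfrak{Lie}_c$ & iff $d!\in\kk^\times$\\
$R$-modules & $\kk\otimes R$ in arity $1$ & iff $d!\in(\kk\otimes R)^\times$\\
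unital magmas, loops & $\mathrm{Pr}(\mathsf{Mag})$ & iff $d!\in\kk^\times$\\
pointed sets & $\kk$ in arity $1$ & never\\
\hline
\end{tabular}
\end{center}

When $d!$ is not invertible, we do not describe the modules that are not tame. Remark \ref{notdetermined} shows that the PROP alone cannot do so.

\subsection{Position of this paper in the literature}

The constructions in Section \ref{defs}, Lemma \ref{expansion} and Lemma \ref{split} are due to Kim \cite{Kim}. We include short proofs of the two lemmas. Kim also announces a sequel with a generalization of Powell's equivalence that avoids Koszul duality, and Katada \cite{Kat} reports an equivalence of his for the Habiro--Massuyeau category in characteristic zero. I have not seen that sequel. It may overlap with the implication (4)$\Rightarrow$(1) of Theorem \ref{main2} for theories with a group operation. Our proofs do not use Powell's theorem.

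Arone \cite{Aro} generalized Powell's theorem in another direction, to functors from free groups to a stable $\infty$-category. Descriptions of polynomial functors by cross-effects, which need no denominators, appear in \cite{HV,HPV}. Hartl has a program that attaches operads to semi-abelian varieties; see \cite{GHV} for nilpotency class two.

Our use of the coradical filtration follows the classical proofs of the Milnor--Moore theorem. The projector in Theorem \ref{operadic} is of the kind used by Loday \cite{Lod}, and the use of free symmetric group actions in place of denominators goes back at least to Stover \cite{Sto}. Condition (T) is modelled on the work of Taylor \cite{Tay}, as reformulated in \cite{BOP}. The step that links it to linear algebra is Theorem \ref{dichotomy}, which appears to be new. Its proof was suggested by Harrison's theory of orthogonal decompositions of forms of higher degree \cite{Har}.

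\subsection{Outline}

Part \ref{part1} contains the general theory. Section \ref{sec:prim} proves Theorem \ref{main1} and sets up the coradical filtration, and Section \ref{sec:T} translates (T) into a statement about linear parts of operations. Part \ref{part2} contains the criteria: Sections \ref{sec:tame}, \ref{sec:crit} and \ref{sec:op} prove Theorems \ref{main3}, \ref{main2} and \ref{main4} respectively. Part \ref{part3} treats examples.

\section*{Notation}

\begin{itemize}
\item $\mathbf{n}=\{1,\dots,n\}$, and unadorned tensor products of $\kk$-modules are over $\kk$.
\item A \emph{composition} is a sequence $\lambda=(\lambda_1,\dots,\lambda_m)$ of positive integers. Its sum is $|\lambda|$, and $\Sy_\lambda=\prod_i\Sy_{\lambda_i}\subset\Sy_{|\lambda|}$.
\item $\Nm_G=\sum_{g\in G}g$ for a finite group $G$.
\item $\C$ is always a Lawvere theory with a zero object, and we drop it from subscripts.
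\end{itemize}

\part{General theory}\label{part1}

\section{Primitive elements and polynomial degree}\label{sec:prim}

This section recalls the eigenmonad adjunction and studies it without further assumptions on $\C$.

\subsection{Definitions}\label{defs}

We write elements of $\C_n=\C(n,1)$ as operations $f(x_1,\dots,x_n)$, and identify $\C(n,m)$ with $\C_n^{m}$. Every operation satisfies $f(e,\dots,e)=e$. For $X\subset\mathbf{n}$, let $f|_X$ be obtained from $f$ by substituting $e$ for the variables outside $X$. Let $\Delta^{(m)}=(x,\dots,x)\in\C(1,m)$, and let $\iota_i\in\C(1,m)$ have $x$ in place $i$ and $e$ elsewhere.

Put $\Lt(m,n)=\kk[\C(n,m)]$ and $\bar\Delta=\Delta^{(2)}-\iota_1-\iota_2\in\Lt(2,1)$. The \emph{primitivity ideal} $\It\subset\Lt$ is the left ideal generated by the elements $\bar\Delta^{n,i}=\id_{i-1}\times\bar\Delta\times\id_{n-i}$. We put $\Qt=\Lt/\It$, and write $\equiv$ for congruence modulo $\It$. We will use three elementary facts.
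\begin{itemize}
\item[(I1)] $\It$ is stable under products with arbitrary morphisms and under composition with permutations on the right. In particular, congruences can be multiplied using $\times$.
\item[(I2)] A morphism that does not depend on one of its variables lies in $\It$. Indeed, the morphism $\epsilon\in\C(1,0)$ equals $-(\epsilon\times\epsilon)\bar\Delta$.
\item[(I3)] $\bar\Delta a=(a\times a)\bar\Delta$ for $a\in\C_1$.
\end{itemize}

For a $\C$-module $M$, the module of \emph{primitive} elements of arity $n$ is
\[
\RR M(n)=\{u\in M(n)\mid \bar\Delta^{n,i}u=0\text{ for all }i\}=\mathrm{Hom}_\C(\Qt(-,n),M).
\]
The PROP $\Phi$ has $\Phi(m,n)=\RR(\Qt(-,n))(m)$ as its module of morphisms $n\to m$, with composition and product induced by those of $\C$. It acts on $\RR M$, and $\RR$ has the left adjoint $\LL=\Qt\otimes_\Phi(-)$. We call $M$ \emph{primitively generated} if it is generated by $\RR M$, that is, if the counit $\LL\RR M\to M$ is surjective. Since $\RR$ preserves direct sums, the unit is an isomorphism on \emph{free} $\Phi$-modules, meaning direct sums of modules $\Phi(-,n)$.

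We put $\Psi(n)=\Qt(1,n)$ and $\OO(n)=\Phi(1,n)$, and we allow any finite set of variables in place of $\mathbf{n}$. By (I3), $A=\OO(1)=\Psi(1)$. By (I1) and (I3), both $\Sy_n$ and $A^{\otimes n}$ map to $\Phi(n,n)$.

\subsection{The quotient $\Qt$}

For $f=(f_1,\dots,f_m)\in\C(n,m)$ and a map $\rho:\mathbf{n}\to\mathbf{m}$, put
\[
f^\rho=(f_1|_{\rho^{-1}(1)},\dots,f_m|_{\rho^{-1}(m)})\in\C(n,m).
\]

\begin{Lemma}[{\cite[Section 8]{Kim}}]\label{expansion}
We have $f\equiv\sum_\rho f^\rho$. Forming tuples of operations in disjoint variables gives an isomorphism
\begin{equation}\label{Qdec}
\bigoplus_{\rho:\mathbf{n}\to\mathbf{m}}\ \bigotimes_{i=1}^m\Psi(\rho^{-1}(i))\ \cong\ \Qt(m,n).
\end{equation}
\end{Lemma}

\begin{proof}
Induction on $m$ gives $\Delta^{(m)}\equiv\iota_1+\dots+\iota_m$. Let $g\in\C(nm,m)$ have $i$-th component $f_i(x_{1,i},\dots,x_{n,i})$. Then $f=g\circ(\Delta^{(m)})^{\times n}$ and $f^\rho=g\circ(\iota_{\rho(1)}\times\dots\times\iota_{\rho(n)})$. So the congruence follows from (I1).

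The map in (\ref{Qdec}) is well defined by (I1). In the other direction, put $\delta(f)=\sum_\rho\bigotimes_i[f_i|_{\rho^{-1}(i)}]$. Evaluate $\delta$ on the three terms of $h\bar\Delta^{n,j}$, for $h\in\C(n+1,m)$, and fix $\rho$. The three resulting tensors agree in the factors $i\neq\rho(j)$, and in the factor $\rho(j)$ they satisfy a defining relation of $\Psi$. Hence $\delta$ vanishes on $\It$. It is a right inverse by the congruence. If $f=f^{\rho_0}$, then each term of $\delta(f)$ with $\rho\neq\rho_0$ vanishes by (I2). So it is also a left inverse.
\end{proof}

\subsection{Polynomial degree}

Put $\pi=\id_1-e\in\Lt(1,1)$. For a $\C$-module $M$, let $\overline{M}(n)=\pi^{\times n}M(n)$. This is the cross-effect $\mathrm{cr}_nM(1,\dots,1)$, and it is an exact functor of $M$. The commuting idempotents $\id_{i-1}\times e\times\id_{n-i}$ split $M(n)$ into summands indexed by the subsets $X\subset\mathbf{n}$. The summand of $X$ is the image of $\overline{M}(|X|)$ under a coordinate inclusion. Consequently, the modules $\overline{M}(n)$ generate $M$, and $M$ has \emph{degree at most $d$} exactly when $\overline{M}(n)=0$ for all $n>d$.

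We call $M$ \emph{analytic} if it is the union of its submodules of finite degree. Submodules, quotients and direct sums of analytic modules are analytic. A $\Phi$-module $N$ is \emph{$d$-truncated} if $N(n)=0$ for $n>d$.

\begin{theorem}\label{degree}
The module $\Qt(-,n)$ has degree at most $n$, and $\Phi(m,n)=0$ for $m>n$. The functor $\LL$ takes values in analytic modules, and sends $d$-truncated modules to modules of degree at most $d$. The functor $\RR$ sends modules of degree at most $d$ to $d$-truncated modules.
\end{theorem}

\begin{proof}
The idempotent $\id_{i-1}\times e\times\id_{m-i}$ fixes the $\rho$-summand of (\ref{Qdec}) if $\rho^{-1}(i)$ is empty, and kills it otherwise by (I2). Thus
\begin{equation}\label{Qbar}
\overline{\Qt}(m,n):=\pi^{\times m}\Qt(m,n)=\bigoplus_{\rho:\mathbf{n}\twoheadrightarrow\mathbf{m}}\ \bigotimes_{i=1}^m\Psi(\rho^{-1}(i)),
\end{equation}
which vanishes for $m>n$. By (I2) we also have $\RR M(n)\subset\overline{M}(n)$ for every $M$. This proves the assertions about $\Qt$, $\Phi$ and $\RR$. Finally, $\LL N$ is a quotient of $\bigoplus_n\Qt(-,n)\otimes N(n)$.
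\end{proof}

\subsection{The coradical filtration}

For $j\geq1$, put $D_j=\pi^{\times j}\Delta^{(j)}\in\Lt(j,1)$. Then $D_1=\pi$, $D_2=\bar\Delta\pi$, $D_j\pi=D_j$, and $\sigma D_j=D_j$ for $\sigma\in\Sy_j$. For a composition $\lambda$ of length $m$, put $D_\lambda=D_{\lambda_1}\times\dots\times D_{\lambda_m}$. Coassociativity of the diagonal gives
\begin{equation}\label{coass}
D_\lambda D_m=D_{|\lambda|}.
\end{equation}
Below, $\lambda$ runs over compositions of length $m$. For a $\C$-module $M$, define
\[
F_n=F_n\overline{M}(m)=\{v\in\overline{M}(m)\mid D_\lambda v=0\text{ whenever }|\lambda|>n\}.
\]

\begin{Lemma}\label{symbol}
We have $F_{m-1}=0$ and $F_m=\RR M(m)$. The maps $D_\lambda$ define a natural injection, the \emph{symbol},
\[
F_n/F_{n-1}\hookrightarrow\bigoplus_{|\lambda|=n}\RR M(n)^{\Sy_\lambda}.
\]
If $M$ is analytic, then the filtration is exhaustive, and $\RR M=0$ implies $M=0$.
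\end{Lemma}

\begin{proof}
On $\overline{M}(m)$, the element $D_{(1,\dots,1)}$ acts as the identity, and the $D_\lambda$ with $|\lambda|=m+1$ act as the $\bar\Delta^{m,i}$. By (\ref{coass}), every $D_\lambda$ with $|\lambda|>m$ factors through one of the latter. This gives the first assertion.

Let $v\in F_n$ and $|\lambda|=n$. Then $D_\lambda v$ is $\Sy_\lambda$-invariant. It is primitive because, by (\ref{coass}), $\bar\Delta^{n,i}D_\lambda=D_{\lambda'}$ for some $\lambda'$ with $|\lambda'|=n+1$. Injectivity of the symbol holds by definition. A submodule of degree at most $d$ meets $\overline{M}(m)$ inside $F_d$, which gives exhaustiveness. The last assertion follows by taking symbols.
\end{proof}

Lemma \ref{expansion} also describes $\Phi$. For nonempty $X$, we have $\OO(X)=\ker(D_2:\Psi(X)\to\overline{\Qt}(2,X))$. The map $\bar\Delta^{m,i}$ acts on the $\rho$-summand of (\ref{Qbar}) by applying $D_2$ to the $i$-th factor. For fixed $i$, different $\rho$ are sent to disjoint sets of summands. Therefore
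\begin{equation}\label{Phidec}
\Phi(m,n)=\bigoplus_{\rho:\mathbf{n}\twoheadrightarrow\mathbf{m}}K_\rho ,
\end{equation}
where $K_\rho\subset\bigotimes_i\Psi(\rho^{-1}(i))$ is the joint kernel of the $m$ maps $1\otimes\dots\otimes D_2\otimes\dots\otimes1$. The group $\Sy_m$ permutes these summands freely.

\section{The condition (T)}\label{sec:T}

Here we show that (T) holds exactly when the linear parts of the $n$-ary operations span $A^{\otimes n}$.

\subsection{Examples}

A selector $\phi$ satisfies $\phi(e)=0$. By induction on $|X|$, it also satisfies
\begin{equation}\label{add}
\phi\big(f|_X(x,\dots,x)\big)=\sum_{i\in X}\phi\big(f|_{\{i\}}\big),\qquad f\in\C_n,\ X\subset\mathbf{n}.
\end{equation}
In particular, $\phi(f|_{\{i\}})=1$ for at most one $i$.

\begin{Example}\label{exT}
Each of the following implies (T).
\begin{enumerate}
\item An operation with $f(x,e)=f(e,x)=x$. A selector would take the value $2$ on $f(x,x)$.
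\item An operation with $s(x,e)=x$ and $s(x,x)=e$. A selector would take the value $-1$ on $s(e,x)$. A Mal'cev term $t$ gives such an operation, $s(x,y)=t(x,y,e)$, so all semi-abelian varieties satisfy (T).
\item A Taylor term. This is an operation with $t(x,\dots,x)=x$ that satisfies, for each $i$, an identity $t(\dots,x,\dots)=t(\dots,y,\dots)$ in two variables $x,y$, with the displayed entries in place $i$. A selector has $\phi(t|_{\{i\}})=1$ for exactly one $i$. Putting $y=e$ in the $i$-th identity contradicts (\ref{add}).
\end{enumerate}
On the other hand, a theory that maps to the theory of pointed sets has a selector. Pointed racks are an example.
\end{Example}

\begin{remark}
Given a selector, send $f$ to $x_i$ if $\phi(f|_{\{i\}})=1$, and to $e$ if there is no such $i$. By (\ref{add}), this identifies selectors with the families of maps $\C_n\to\{e,x_1,\dots,x_n\}$ that fix the variables and commute with substituting variables or $e$ for variables. So (T) is the pointed analogue of the absence of a height one homomorphism to the clone of projections \cite{BOP}.
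\end{remark}

\subsection{Linear parts}

For $f\in\C_n$, put $\partial_if=[f|_{\{i\}}]\in A$. For $n\geq1$, define
\[
\ell_n:\kk[\C_n]\to A^{\otimes n},\qquad \ell_n(f)=\partial_1f\otimes\dots\otimes\partial_nf ,
\]
and let $J_n$ be its image. Permuting the variables of $f$, and substituting unary operations for them, shows that $J_n$ is an $\Sy_n$-stable right ideal. Apply Lemma \ref{expansion} and (\ref{Qbar}) to $\Delta^{(j)}f=(f,\dots,f)$. For $\nu\in\kk[\C_n]$ we obtain
\begin{equation}\label{Dnu}
\pi\nu\equiv\nu,\qquad D_n\nu\equiv\Nm_{\Sy_n}\circ\ell_n(\nu),\qquad D_j\nu\equiv0\quad(j>n).
\end{equation}

\begin{theorem}\label{dichotomy}
If $\C$ satisfies (T), then $J_n=A^{\otimes n}$ for all $n\geq1$. Otherwise, $1^{\otimes n}\notin J_n$ for all $n\geq2$.
\end{theorem}

\subsection{Proof of Theorem \ref{dichotomy}}

Fix $n\geq2$. A nonzero multilinear map $\omega:A^n\to W$ to a $\kk$-module will be called \emph{separating} if it has the following property. For every $f\in\C_2$, we have $\omega(v_1,\dots,v_n)=0$ whenever some of the $v_i$ lie in $(\partial_1f)A$, the others lie in $(\partial_2f)A$, and both groups are nonempty. The \emph{radical} of $\omega$ is
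\[
R(\omega)=\{r\in A\mid\omega(v_1,\dots,rv_i,\dots,v_n)=0\text{ for all }i\text{ and all }v_1,\dots,v_n\}.
\]
It is a right ideal not containing $1$. If $c-1\in R(\omega)$, then multiplying any argument of $\omega$ by $c$ on the left does not change the value.

For $a\in\C_1$, put $\omega_a(v_1,\dots,v_n)=\omega(av_1,\dots,av_n)$. Applying the definition to the operations $a\circ f$ shows that $\omega_a$ is separating or zero.

\begin{Lemma}\label{refine}
Let $\omega$ be separating, and let $f\in\C_2$. Put $\alpha=\partial_1f$ and $\beta=\partial_2f$.
\begin{enumerate}
\item If $\alpha-1\in R(\omega)$, then $\beta\in R(\omega)$. The same holds with $\alpha$ and $\beta$ exchanged.
\item If $\alpha+\beta-1\in R(\omega)$, then there is a separating $\omega'$ such that $R(\omega')$ contains $R(\omega)$ and one of $\alpha-1$, $\beta-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\omega(v_1,\dots,\beta v_i,\dots,v_n)=\omega(\alpha v_1,\dots,\beta v_i,\dots,\alpha v_n)=0$.

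(2) We may replace any argument $v$ by $\alpha v+\beta v$. On expanding, all terms involving both $\alpha$ and $\beta$ vanish. This gives $\omega=\omega_\alpha+\omega_\beta$. For $i\neq j$, it also gives
\[
\omega(v_1,\dots,\alpha v_i,\dots,v_n)=\omega_\alpha(v_1,\dots,v_n),\qquad
\omega(\dots,\alpha v_i,\dots,\beta v_j,\dots)=0 ,
\]
where the arguments not displayed are arbitrary. By symmetry we may assume that $\omega'=\omega_\alpha$ is nonzero.

Let $r\in R(\omega)$ or $r=\beta$. Given $j$, choose $i\neq j$. Then
\[
\omega'(\dots,rv_j,\dots)=\omega(\dots,\alpha v_i,\dots,rv_j,\dots)=0 .
\]
So $R(\omega')$ contains $R(\omega)$ and $\beta$. Hence it contains $\alpha-1$.
\end{proof}

\begin{Lemma}\label{selector}
If a separating map exists, then $\C$ has a selector.
\end{Lemma}

\begin{proof}
For separating $\omega$ and $a\in\C_1$, put $\phi_\omega(a)=1$ if $[a]-1\in R(\omega)$, and $\phi_\omega(a)=0$ otherwise. Then $\phi_\omega(\id)=1$. Let $B\subset\C_2$ be finite. Choose $\omega$ to maximize the bounded integer
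\[
\sum_{f\in B}\Big(\phi_\omega(f(x,e))+\phi_\omega(f(e,x))\Big).
\]
We check that $\phi_\omega$ satisfies the selector equation for each $f\in B$. Recall that $[f(x,x)]=\alpha+\beta$, in the notation of Lemma \ref{refine}.

Suppose that $\phi_\omega(f(x,e))=1$. Then $\beta\in R(\omega)$ by Lemma \ref{refine}(1). So $\phi_\omega(f(e,x))=0$ and $\phi_\omega(f(x,x))=1$. The case $\phi_\omega(f(e,x))=1$ is symmetric. If both values are $0$, then $\phi_\omega(f(x,x))=0$, since otherwise Lemma \ref{refine}(2) would contradict maximality.

Thus every finite set of selector equations has a solution in the compact space $\{0,1\}^{\C_1}$. Each equation defines a closed subset, so they have a common solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
A selector $\phi$ induces a linear form $\phi:A\to\kk$ with $\phi(1)=1$. For $n\geq2$, the form $\phi^{\otimes n}$ vanishes on $J_n$ by (\ref{add}), and takes the value $1\neq0$ on $1^{\otimes n}$.

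Conversely, suppose that $J_n\neq A^{\otimes n}$, with $n$ minimal. Then $n\geq2$. Let $f\in\C_2$, $0<i<n$, $g\in\C_i$ and $h\in\C_{n-i}$. The map $\ell_n$ sends the operation $f(g(x_1,\dots,x_i),h(x_{i+1},\dots,x_n))$ to
\[
\big((\partial_1f)^{\otimes i}\,\ell_i(g)\big)\otimes\big((\partial_2f)^{\otimes(n-i)}\,\ell_{n-i}(h)\big).
\]
Both $\ell_i$ and $\ell_{n-i}$ are surjective, and $J_n$ is $\Sy_n$-stable. So the canonical map $A^n\to A^{\otimes n}/J_n$ is separating. By Lemma \ref{selector}, (T) fails.
\end{proof}

\part{The equivalence criteria}\label{part2}

\section{Tame modules}\label{sec:tame}

The goal of this section is Theorem \ref{main3}.

\subsection{Statement of the theorem}

\begin{Defn}
A $\Phi$-module $N$ is \emph{tame} if, for every composition $\lambda$, with $n=|\lambda|$, the norm $N(n)_{\Sy_\lambda}\to N(n)^{\Sy_\lambda}$ is bijective and $H_1(\Sy_\lambda;N(n))=0$. An analytic $\C$-module $M$ is \emph{tame} if $\RR M$ is tame.
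\end{Defn}

The condition on $N(n)$ holds if $n!$ acts invertibly on it, or if it is induced from the trivial subgroup. By (\ref{Phidec}), free $\Phi$-modules are tame.

Let $\ab=\Qt(-,1)$. By Lemma \ref{expansion}, $\ab(m)=\bigoplus_{i=1}^m\iota_iA$, and $f\in\C(n,m)$ acts by the matrix $(\partial_jf_i)$. We write $\ab^{\otimes d}$ for the objectwise tensor power.

\begin{theorem}\label{tame}
The following are equivalent.
\begin{enumerate}
\item The theory $\C$ satisfies (T).
\item The adjunction (\ref{adj}) restricts to an equivalence between tame $\Phi$-modules and tame analytic $\C$-modules.
\item The module $\ab^{\otimes2}$ is primitively generated.
\end{enumerate}
\end{theorem}

\subsection{Test modules}

\begin{Lemma}\label{test}
Let $d\geq1$, and let a subgroup $G\subset\Sy_d$ act on $\ab^{\otimes d}$ by permuting the factors.
\begin{enumerate}
\item The module $\ab^{\otimes d}$ is tame and of degree at most $d$. Its primitive elements are concentrated in arity $d$, where they form the whole of $\overline{\ab^{\otimes d}}(d)$.
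\item If $(\ab^{\otimes d})^G$ is primitively generated, then $1^{\otimes d}\in\Nm_GJ_d\subset J_d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The module $\overline{\ab^{\otimes d}}(m)$ is the direct sum, over the surjections $\rho:\mathbf{d}\to\mathbf{m}$, of the copies $\iota_{\rho(1)}A\otimes\dots\otimes\iota_{\rho(d)}A$ of $A^{\otimes d}$. This gives the bound on the degree. The map $\bar\Delta^{m,i}$ sends the $\rho$-summand diagonally to the summands obtained by cutting $\rho^{-1}(i)$ into an ordered pair of nonempty sets. So the primitive elements are those supported on bijections. They form an induced $\Sy_d$-module.

(2) The group $G$ permutes the bijections freely. Hence every primitive element of $(\ab^{\otimes d})^G$ has the form $\Nm_Gv$ with $v\in\overline{\ab^{\otimes d}}(d)$. An operation $f\in\C_d$ commutes with $\Nm_G$. It sends $\bigotimes_j\iota_{\rho(j)}a_j$ to $\bigotimes_j(\partial_{\rho(j)}f)a_j$, which lies in $J_d$ when $\rho$ is a bijection. So the submodule generated by the primitive elements is contained, at the object $1$, in $\Nm_GJ_d$.
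\end{proof}

\subsection{Lifting symbols}

In this subsection we assume (T). By Theorem \ref{dichotomy}, we may choose $\nu_j\in\kk[\C_j]$ with $\ell_j(\nu_j)=1^{\otimes j}$ for each $j\geq1$. Put $\nu_\lambda=\nu_{\lambda_1}\times\dots\times\nu_{\lambda_m}$.

\begin{Lemma}\label{lift}
Let $\lambda$ have length $m$ and sum $n$, and let $u\in\RR M(n)$. Then $\nu_\lambda u\in F_n\overline{M}(m)$. Its symbol has $\lambda$-component $\Nm_{\Sy_\lambda}u$, and its other components vanish. If $M$ is tame and analytic, then all its symbol maps are bijective and $M$ is primitively generated.
\end{Lemma}

\begin{proof}
We use (\ref{Dnu}) and (I1). They give $\pi^{\times m}\nu_\lambda\equiv\nu_\lambda$ and $D_\lambda\nu_\lambda\equiv\Nm_{\Sy_\lambda}$. Let $\lambda'\neq\lambda$ have length $m$ and sum at least $n$. Then $\lambda'_i>\lambda_i$ for some $i$, so $D_{\lambda'}\nu_\lambda\equiv0$. Since $\It$ kills $u$, the first two assertions follow.

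If $M$ is tame, the norms are surjective, so the elements $\nu_\lambda u$ realize every symbol. By Lemma \ref{symbol} and induction on $n$, they span $\overline{M}(m)$.
\end{proof}

\begin{prop}\label{unit}
If $N$ is a tame $\Phi$-module, then the unit $N\to\RR\LL N$ is an isomorphism.
\end{prop}

\begin{proof}
Choose a free resolution $P_\bullet\to N$. Fix $m$, and consider the complex $C_\bullet=\overline{\LL P_\bullet}(m)$ with its coradical filtration, which is exhaustive. Since $\LL$ is right exact, $H_0(C_\bullet)=\overline{\LL N}(m)$.

We have $\RR\LL P_i=P_i$, so each $\LL P_i$ is tame. By Lemma \ref{lift}, the symbols and the norms give isomorphisms of complexes
\[
F_nC_\bullet/F_{n-1}C_\bullet\ \cong\ \bigoplus_{|\lambda|=n}P_\bullet(n)^{\Sy_\lambda}\ \cong\ \bigoplus_{|\lambda|=n}P_\bullet(n)_{\Sy_\lambda}.
\]
By (\ref{Phidec}), $P_\bullet(n)$ is a resolution of $N(n)$ by induced modules. So the right-hand side computes $\bigoplus_\lambda H_*(\Sy_\lambda;N(n))$. Tameness of $N$ gives
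\begin{equation}\label{H01}
H_1(F_nC_\bullet/F_{n-1}C_\bullet)=0,\qquad H_0(F_nC_\bullet/F_{n-1}C_\bullet)\cong\bigoplus_{|\lambda|=n}N(n)^{\Sy_\lambda}.
\end{equation}
The second map is the symbol followed by $P_0(n)\to N(n)$.

By the first equality, each map $H_0(F_{n-1}C_\bullet)\to H_0(F_nC_\bullet)$ is injective. Hence $N(m)=H_0(F_mC_\bullet)$ injects into $H_0(C_\bullet)$. Since $m$ was arbitrary, the unit is injective.

Now let $w\in\RR\LL N(m)$. Represent it by $v\in F_nC_0$, with $n\geq m$ minimal, and suppose that $n>m$. For $|\lambda|=n$, the element $D_\lambda v\in P_0(n)$ maps to $D_\lambda w=0$ in $\LL N(n)$. As the unit is injective, it already maps to $0$ in $N(n)$. By (\ref{H01}), $v$ is congruent modulo boundaries to an element of $F_{n-1}C_0$, a contradiction. So $n=m$, and $w$ comes from $N(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{tame}}

Assume (1). If $N$ is tame, then $\LL N$ is analytic by Theorem \ref{degree}, and $\RR\LL N\cong N$ by Proposition \ref{unit}. So $\LL N$ is tame.

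Let $M$ be tame and analytic. The counit $c:\LL\RR M\to M$ is surjective by Lemma \ref{lift}. By Proposition \ref{unit} and the triangle identity, $\RR c$ is an isomorphism. The kernel of $c$ is therefore an analytic module without nonzero primitive elements, and it vanishes by Lemma \ref{symbol}. This proves (2).

Lemma \ref{test}(1) shows that (2) implies (3). Finally, (3) gives $1\otimes1\in J_2$, by Lemma \ref{test}(2) with $G$ trivial. This implies (1) by Theorem \ref{dichotomy}. \qed

\section{The criterion in bounded degree}\label{sec:crit}

We now prove Theorem \ref{main2} and add two complements.

\subsection{The main theorem}

\begin{Lemma}\label{field}
Suppose that $d!$ is not invertible in $A$. Then there are a $\kk$-algebra $\kappa$, which is a field with $d!=0$, and a $\kk$-linear map $\chi:A\to\kappa$ with $\chi(1)=1$.
\end{Lemma}

\begin{proof}
The ring $A/d!A$ is nonzero, so it has a simple quotient ring. Let $\kappa$ be the centre of that quotient, and project the quotient $\kappa$-linearly onto $\kappa$.
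\end{proof}

\begin{theorem}\label{criterion}
For $d\geq2$, conditions (1)--(4) of Theorem \ref{main2} are equivalent.
\end{theorem}

\begin{proof}
(4)$\Rightarrow$(1). For $1\leq n\leq d$, the algebra $A^{\otimes n}$ acts on the arity $n$ part of any $\Phi$-module, so $n!$ acts invertibly there. Hence all $d$-truncated $\Phi$-modules are tame. By Theorem \ref{degree}, so are all $\C$-modules of degree at most $d$. Now apply Theorems \ref{tame} and \ref{degree}.

(1)$\Rightarrow$(2). An equivalence of abelian categories is exact.

(2)$\Rightarrow$(3). Let $M'\subset M$ be generated by the primitive elements. Then $\RR M'=\RR M$, so $\RR(M/M')=0$. By Lemma \ref{symbol}, $M'=M$.

(3)$\Rightarrow$(4). Lemma \ref{test} with $G=\Sy_d$ gives $1^{\otimes d}=\Nm_{\Sy_d}y\in J_d$ for some $y\in J_d$. By Theorem \ref{dichotomy}, (T) holds. Suppose that $d!$ is not invertible in $A$, and take $\chi$ from Lemma \ref{field}. Let $\chi^d:A^{\otimes d}\to\kappa$ be the symmetric form $\bigotimes_j a_j\mapsto\prod_j\chi(a_j)$. Applying it gives $1=d!\,\chi^d(y)=0$, which is absurd.
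\end{proof}

\begin{Corollary}\label{analytic}
The adjunction (\ref{adj}) is an equivalence between $\Phi$-modules and analytic $\C$-modules if and only if $\C$ satisfies (T) and every positive integer is invertible in $A$.
\end{Corollary}

\begin{proof}
Under these conditions all $\Phi$-modules are tame, and Theorem \ref{tame} applies. Conversely, the equivalence implies condition (3) of Theorem \ref{main2} for every $d$.
\end{proof}

\subsection{Complements}

The opposite category $\C^{\mathsf{o}}$ is the category of finitely generated free $\C$-algebras. Covariant functors on it have a parallel description.

\begin{Corollary}
Under the conditions of Theorem \ref{main2}, the functor $(-)\otimes_\Lt\Qt$ is an equivalence from $\C^{\mathsf{o}}$-modules of degree at most $d$ to $d$-truncated right $\Phi$-modules.
\end{Corollary}

\begin{proof}
Let $\Lt_d$ be the quotient of $\Lt$ by the two-sided ideal generated by the $\pi^{\times n}$ with $n>d$. Its left and right modules are the $\C$- and $\C^{\mathsf{o}}$-modules of degree at most $d$. Let $\Phi_d\subset\Phi$ be the full subcategory on $0,\dots,d$. By Theorem \ref{degree}, its modules on either side are the $d$-truncated $\Phi$-modules. Tensoring with the $(\Lt_d,\Phi_d)$-bimodule $\Qt$ is an equivalence on left modules. By Morita theory this bimodule is invertible, so it also gives an equivalence on right modules.
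\end{proof}

Kim's \emph{refined} adjunction \cite[Section 3]{Kim} keeps only the primitively generated $\C$-modules and the $\Phi$-modules with injective unit. The next result shows that this restriction does not remove the need to invert $d!$.

\begin{prop}
Suppose that $\C$ satisfies (T), and that $d!$ is not invertible in $A$. Then there is a $d$-truncated $\Phi$-module whose unit is injective but not surjective.
\end{prop}

\begin{proof}
Let $q:\ab^{\otimes d}\to S=(\ab^{\otimes d})_{\Sy_d}\otimes\kk/d!\kk$ be the projection, and let $N\subset\RR S$ be the image of $\RR q$. By Lemma \ref{test}, $N$ is concentrated in arity $d$. Its unit is injective, because the inclusion $N\subset\RR S$ factors through it.

The element $u=q(\iota_1\otimes\dots\otimes\iota_d)\in N(d)$ is $\Sy_d$-invariant and is killed by $d!$. By Lemma \ref{lift}, $v=\nu_du\in\LL N(1)$ lies in $F_{d-1}$. The image of $v$ in $S(1)$ is $q(1^{\otimes d})$. This is nonzero, since the form $\chi^d$ above factors through $S(1)$. By Lemma \ref{symbol}, $\LL N$ has a nonzero primitive element of arity less than $d$.
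\end{proof}

\section{Operadicity}\label{sec:op}

This section proves Theorem \ref{main4}. In terms of (\ref{Phidec}), the map $\mathcal{E}_\C:\mu\OO\to\Phi$ is the direct sum of the maps
\begin{equation}\label{Erho}
\bigotimes_{i=1}^m\OO(\rho^{-1}(i))\longrightarrow K_\rho
\end{equation}
induced by the inclusion $\OO\subset\Psi$.

\subsection{Theories satisfying (T)}

\begin{Lemma}[{\cite[Section 6]{Kim}}]\label{split}
Suppose that, for each $n\geq1$, there is a $\kk$-linear map $h:\overline{\Qt}(2,n)\to\Psi(n)$ such that $r=1-hD_2$ has image in $\OO(n)$. Then $\mathcal{E}_\C$ is an isomorphism.
\end{Lemma}

\begin{proof}
The map $r$ is a retraction onto $\OO(n)$. So $\bigotimes_i\OO(\rho^{-1}(i))$ is a direct summand of $\bigotimes_i\Psi(\rho^{-1}(i))$, namely the image of the tensor product of the maps $r$. That tensor product is the identity on $K_\rho$.
\end{proof}

\begin{theorem}\label{operadic}
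If $\C$ satisfies (T), then $\mathcal{E}_\C$ is an isomorphism.
\end{theorem}

\begin{proof}
For $M=\Qt(-,n)$, the coradical filtration of $\overline{M}(1)=\Psi(n)$ has $F_1=\OO(n)$ and $F_n=\Psi(n)$. For $2\leq j\leq n$, choose one surjection $\mathbf{n}\to\mathbf{j}$ in each $\Sy_j$-orbit. Let $t_j$ be the projection of $\overline{\Qt}(j,n)$ onto the corresponding summands of (\ref{Qbar}). It preserves primitive elements by (\ref{Phidec}). Since the action on surjections is free, $\Nm_{\Sy_j}t_jy=y$ for every invariant $y$.

If $v\in F_j$, then $D_jv$ is primitive and invariant. By Lemma \ref{lift}, $\nu_jt_jD_jv$ lies in $F_j$ and has the same symbol as $v$. Thus $1-\nu_jt_jD_j$ maps $F_j$ into $F_{j-1}$, and
\[
r=(1-\nu_2t_2D_2)(1-\nu_3t_3D_3)\cdots(1-\nu_nt_nD_n)
\]
maps $\Psi(n)$ into $\OO(n)$. By (\ref{coass}), each $D_j$ with $j\geq2$ factors through $D_2$. So $r$ has the form required in Lemma \ref{split}.
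\end{proof}

\subsection{A counterexample}

For a prime $p$, let $\mathcal{D}_p$ be the following subtheory of the theory of $\mathbb{Z}/p^2$-modules. Its $n$-ary operations are the variables $x_i$ and the operations
\[
\langle a_1,\dots,a_n\rangle=p(a_1x_1+\dots+a_nx_n),\qquad a_i\in\mathbb{Z}/p,
\]
in which at most two of the $a_i$ are nonzero. These operations are closed under substitution because $p^2=0$. For instance, $\mathcal{D}_2$ is generated by $0$ and $2x+2y$ on $\mathbb{Z}/4$.

\begin{theorem}\label{rings}
If $p\kk=p^2\kk$ for every prime $p$, then $\mathcal{E}_\C$ is an isomorphism for every $\C$. If $p\kk\neq p^2\kk$, then $\mathcal{E}_{\mathcal{D}_p}$ is neither injective nor surjective.
\end{theorem}

\begin{proof}
The formation of $\Qt$ commutes with base change, so that of (\ref{Erho}) commutes with flat base change. For the first assertion we may therefore assume that $\kk$ is local. Each prime $p$ is then a unit or zero, so $\kk$ contains a field. Over a field, the maps $h$ of Lemma \ref{split} exist by linear algebra, and they persist after base change.

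Now take $\C=\mathcal{D}_p$. The defining relations of $A$ say exactly that $[\langle a\rangle]$ is additive in $a$. Hence
\[
A=\kk\cdot1\oplus(\kk/p\kk)\,t,\qquad t=[\langle1\rangle].
\]

We claim that $\Psi(2)$ is free on the operations $\langle a,b\rangle$ with $a,b\neq0$. The other binary operations omit a variable, and vanish by (I2). Up to exchanging $x$ and $y$, the relations are $g(x,x,y)-g(x,e,y)-g(e,x,y)$ for $g\in\C_3$. If $g$ omits its third variable, all three terms omit $y$. Otherwise $g$ omits its first or second variable. Then two of the terms cancel, and the remaining one omits $x$. This proves the claim.

By (\ref{Dnu}), $\OO(2)$ is the kernel of the map $\Psi(2)\to A\otimes A$ sending $\langle a,b\rangle$ to $ab\,t\otimes t$. Define $\theta:\Psi(2)\to\kk$ by $\theta\langle a,b\rangle=ab$, using representatives in $\{1,\dots,p-1\}$, and put $w=\langle1,1\rangle$. Then
\[
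\Psi(2)=\kk w\oplus\ker\theta,\qquad\OO(2)=p\kk\,w\oplus\ker\theta .
\]

Take $\rho$ with fibres of sizes $2$ and $1$. The map $\OO(2)\otimes A\to\Psi(2)\otimes A$ has the direct summand $p\kk\otimes\kk/p\kk\to\kk/p\kk$. This is the zero map on $p\kk/p^2\kk\neq0$. So (\ref{Erho}) is not injective.

Take $\rho$ with two fibres of size $2$. The element $p\,(w\otimes w)$ lies in $K_\rho$, because $pD_2w=0$. The form $\theta\otimes\theta$ sends it to $p$, but sends the image of $\OO(2)\otimes\OO(2)$ into $p^2\kk$. So (\ref{Erho}) is not surjective.
\end{proof}

\part{Further applications}\label{part3}

\section{Groups, modules and loops}

By Example \ref{exT}, all the theories in this section satisfy (T).

\subsection{Groups and modules}

By \cite[Theorems 3--5]{Kim}, the operad of the theories of monoids and of groups is $\mathfrak{Lie}$. That of nilpotent groups of class at most $c$ is the quotient $\mathfrak{Lie}_c$ by the operations of arity greater than $c$. In these cases $A=\kk$. Theorem \ref{criterion} thus gives the exact range of Powell's equivalence and of \cite[Theorem 6]{Kim}.

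\begin{Corollary}
For these theories and $d\geq2$, the adjunction (\ref{adj}) is an equivalence in degree at most $d$ if and only if $d!\in\kk^\times$. Over a field of characteristic $p>0$, this means $d<p$.
\end{Corollary}

For the theory of $R$-modules, $\OO$ is $\kk\otimes_{\mathbb{Z}}R$ in arity one \cite[Theorem 7]{Kim}. Here Theorem \ref{criterion} recovers the classical splitting into homogeneous parts, together with its converse.

\begin{remark}\label{notdetermined}
When $d!$ is not invertible, the PROP need not determine the category of modules of degree at most $d$. Take $\kk=\mathbb{F}_2$. The theories of $\mathbb{Z}$-modules and of $\mathbb{Z}/2$-modules then have the same PROP.

By Baues \cite{Bau}, quadratic modules with $M(0)=0$ over the first theory are the same as pairs of maps $H:\overline{M}(1)\rightleftarrows\overline{M}(2):P$ with $HPH=2H$ and $PHP=2P$. Over $\mathbb{F}_2$, these are the modules over a basic algebra of dimension $6$. Those that come from the second theory are the modules over a proper quotient, because $PH$ is the action of the operation $x\mapsto2x$. Basic algebras of different dimensions are not Morita equivalent, so the two categories of quadratic modules are inequivalent.
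\end{remark}

\subsection{Loops}

Let $\mathsf{Mag}(X)$ be the free $\kk$-module on the bracketed words in which each $x_j$, $j\in X$, occurs once, with $\mathsf{Mag}(\emptyset)=\kk$. It is the multilinear part of the free unital nonassociative algebra. Let $\mathrm{Pr}(\mathsf{Mag})$ be the suboperad of elements that are primitive for the coproduct with primitive generators. Over a field of characteristic zero, this is the operad of Sabinin algebras \cite{SU,PI}.

\begin{prop}
For the theories of unital magmas and of loops, we have $\Psi\cong\mathsf{Mag}$ and $\OO\cong\mathrm{Pr}(\mathsf{Mag})$.
\end{prop}

\begin{proof}
Reading a word as an operation gives a map $\mathsf{Mag}(n)\to\Psi(n)$. We obtain a left inverse from the nonassociative Magnus expansion (cf.\ \cite{MP}). The nonassociative power series in $\theta_1,\dots,\theta_n$ with constant term $1$ form a loop. Evaluate an operation at $x_j=1+\theta_j$, and take the multilinear part of the result. When two variables $\theta',\theta''$ are identified, the part that is linear in the new variable is the sum of the linear parts obtained by setting $\theta''=0$ and by setting $\theta'=0$. So this construction vanishes on $\It(1,n)$. It sends each bracketed word to itself.

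We prove surjectivity by induction on $n$, the case $n=0$ being clear. Lemma \ref{expansion}, applied to a pair $(f,g)$, gives
\[
f\cdot g\equiv\sum_{X\subset\mathbf{n}}f|_X\cdot g|_{\mathbf{n}\setminus X}.
\]
By induction and (I1), the terms with $X\neq\emptyset,\mathbf{n}$ come from $\mathsf{Mag}(n)$. Hence $f\mapsto[f]$ is a homomorphism from the free unital magma or loop $\C_n$ to the abelian group $\Psi(n)/\mathsf{Mag}(n)$. It kills the generators, so it is zero.

Finally, Lemma \ref{expansion} shows that the diagonal sends a word $w$ to $\sum_Xw|_X\otimes w|_{\mathbf{n}\setminus X}$, which is the coproduct above. In both operads, composition is substitution.
\end{proof}

In particular $A=\kk$ for these theories. Corollary \ref{analytic} and Theorem \ref{operadic} give the nonassociative counterpart of Powell's theorem.

\begin{Corollary}
Over a field of characteristic zero, analytic contravariant functors on finitely generated free loops are equivalent to modules over the PROP associated to the operad of Sabinin algebras.
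\end{Corollary}

\end{document}
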